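\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}

\newcommand{\YD}{{}^{H}_{H}\mathcal{YD}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\allowdisplaybreaks

\begin{document}

\title[Gauge deformations by conjugation]{Gauge deformations by conjugation for\\
Hopf algebras with the dual Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Hopf algebra in characteristic zero whose coradical is a finite
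dimensional sub-Hopf algebra $H$. Ardizzoni, Beattie and Menini proved that a
gauge transformation turns $A$ into the bosonization $Q\#H$ of a connected dual
quasi-bialgebra $Q$ in $\YD$. We give a short proof. The integral of $H$
conjugates the two natural coalgebra maps from $A\ot A$ to $H$. After twisting
by the conjugating element, the structure of $A$, together with its axioms,
passes to the quotient $Q=A/AH^{+}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a Hopf algebra in characteristic zero whose coradical is a finite
dimensional sub-Hopf algebra $H$. By a theorem of Ardizzoni, Menini and
\c{S}tefan \cite[Theorem 2.35]{AMS}, whose one-sided forms appear in
\cite{SvO,Mas}, some $H$-bilinear coalgebra map $\pi:A\to H$ is the identity on
$H$. When $\pi$ is multiplicative, Radford's theorem \cite{Ra} describes $A$ as
a biproduct. In general, the failure of multiplicativity is recorded by the map
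$\xi$ of a pre-bialgebra with cocycle $(R,\xi)$.

In \cite{ABM1}, Ardizzoni, Beattie and Menini studied how to remove $\xi$ by
twisting with $(\lambda\xi)^{-1}$, where $\lambda$ is the normalized integral on
$H$. In \cite{ABM2} they showed that this always succeeds if one allows a
reassociator. Our purpose is to give a simpler proof of their result.

\begin{mainthm}[{\cite[Theorem I]{ABM2}}]\label{thm:I}
Suppose that the field $K$ has characteristic zero and that the coradical of the
$K$-Hopf algebra $A$ is a finite dimensional sub-Hopf algebra $H$. Then there
exist
\begin{itemize}
\item a gauge transformation $\zeta:A\ot A\to K$, and
\item a connected dual quasi-bialgebra $Q$ in $\YD$,
\end{itemize}
such that the bosonization $Q\#H$ is a dual quasi-bialgebra isomorphic to the
twist $A^{\zeta}$.
\end{mainthm}

The only earlier proof known to us is the original one; the later application in
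\cite{AAM} quotes it. That proof takes place on $R$. It sets up a cohomology for
pre-bialgebras, translates the axioms for $\xi$ one at a time into conditions on
$v=(\lambda\xi)^{-1}$, and verifies the braided $3$-cocycle identity for $R^{v}$.
It then checks that $R^{v}\#H$ is a dual quasi-bialgebra and compares it with a
twist of $A$.

We twist first and pass to $\YD$ afterwards, which makes these steps
unnecessary. Both $\pi m$ and $m_H(\pi\ot\pi)$ are coalgebra maps $A\ot A\to H$,
and they agree on the coradical. As in Malcev's conjugacy theorem, they are
therefore conjugate. The conjugating element $\zeta$ is given by
\[
\zeta^{-1}(a\ot b)=\lambda\bigl(\pi(a_1b_1)\,S(\pi(a_2)\pi(b_2))\bigr),
\]
and the conjugacy says exactly that $\pi$ is multiplicative on $A^{\zeta}$. Now
let $Q=A/AH^{+}$. The braided coalgebra $Q^{\ot n}$ is a quotient of the ordinary
coalgebra $A^{\ot n}$, so $Q$ inherits the axioms of a dual quasi-bialgebra from
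$A^{\zeta}$.

Section \ref{sec:prelim} fixes notation and lists the standard facts we use. In
Section \ref{sec:proj} we construct $\pi$ from Fitting's lemma, in place of the
Hochschild cohomology of \cite{AMS}. A reader who takes $\pi$ as given, as
\cite{ABM2} does, may skip that section. Section \ref{sec:gauge} constructs
$\zeta$, Section \ref{sec:Q} constructs $Q$, and Section \ref{sec:main} puts the
pieces together. No result of \cite{ABM1} or \cite{ABM2} is used in the proof.

Several ingredients are due to others. Our $\zeta$ turns out to be the gauge
transformation of \cite{ABM2}; see Remark \ref{rem:compare}. The bilinear form we
attach to $\lambda$ is the usual one expressing coseparability (cf.\ \cite{La}).
Sections \ref{sec:proj} and \ref{sec:gauge} adapt the classical uses of a
separability idempotent in the Wedderburn--Malcev theorem. Lemmas
\ref{lem:quotient} and \ref{lem:tensor}, which we prove in full, are coalgebra
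versions of Radford's decomposition and of the monoidal equivalence between Hopf
bimodules and Yetter--Drinfeld modules \cite{Ra,Sch,AMS}. The result closest to
our Proposition \ref{pro:recognition} is the projection theorem of Ardizzoni and
Pavarin \cite{AP}. Their projection must preserve reassociators, which here would
force the reassociator of $A^{\zeta}$ to be trivial, so their theorem does not
cover our situation.

\section{Preliminaries}\label{sec:prelim}

The field $K$ is arbitrary until the proof of Theorem \ref{thm:I}. Throughout,
$H$ is a Hopf algebra with antipode $S$, and $H^{+}=\ker\ep$. We write
$\Delta(c)=c_1\ot c_2$ and denote convolution by $*$. The name of a vector space
also stands for its identity map.

We need the following elementary facts about a coalgebra $C$ with coradical
$C_0$; see \cite[Section 2.4]{DNR} for (C1) and \cite[5.1.10, 5.2.10, 5.3.5]{Mo}
for the others.
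\begin{itemize}
\item[(C1)] Every nonzero $C$-comodule has nonzero socle. For a vector space $V$,
the left comodule $C\ot V$ is injective and has socle $C_0\ot V$.
\item[(C2)] $(C\ot C)_0\subseteq C_0\ot C_0$.
\item[(C3)] If $\gamma\in C^{*}$ agrees with $\ep$ on $C_0$, then the series
$\sum_{n\geq0}(\ep-\gamma)^{*n}$ is finite on each element of $C$ and is the
convolution inverse of $\gamma$.
\item[(C4)] If $f:C\to D$ is a surjective coalgebra map, then
$D_0\subseteq f(C_0)$.
\end{itemize}

\subsection{The category \texorpdfstring{$\YD$}{of Yetter--Drinfeld modules}}

An object of $\YD$ is a left $H$-module with a left coaction
$\rho(x)=x_{-1}\ot x_0$ such that $\rho(hx)=h_1x_{-1}S(h_3)\ot h_2x_0$. Tensor
products carry the diagonal action and coaction. For coalgebras $X,Y$ in $\YD$ we
write $\Delta(x)=x^1\ot x^2$. The coalgebra $X\ot Y$ in $\YD$ and the ordinary
coalgebra $X\#H$ have the tensor product counits and the comultiplications
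\begin{align*}
\Delta(x\ot y)&=x^1\ot (x^2)_{-1}y^1\ot (x^2)_0\ot y^2,\\
\Delta(x\#h)&=x^1\#(x^2)_{-1}h_1\ot (x^2)_0\#h_2 .
\end{align*}

\subsection{Dual quasi-bialgebras and bosonization}

A \emph{dual quasi-bialgebra} is a coalgebra $B$ with coalgebra maps
$m:B\ot B\to B$ and $u:K\to B$ and a convolution invertible map
$\omega:B^{\ot3}\to K$, subject to the following conditions. The element
$1=u(1)$ is a unit for $m$; the map $\omega$ is \emph{unital}, that is, it agrees
with $\ep$ whenever one argument is $1$; and
\begin{gather}
m(B\ot m)*\omega=\omega*m(m\ot B),\label{eq:assoc}\\
\omega(B\ot B\ot m)*\omega(m\ot B\ot B)
=(\ep\ot\omega)*\omega(B\ot m\ot B)*(\omega\ot\ep).\label{eq:pentagon}
\end{gather}

A \emph{gauge transformation} on a bialgebra $A$ is a unital convolution
invertible map $\zeta:A\ot A\to K$. By Drinfeld's twisting construction (see
\cite[Section 2.4]{Maj}), the coalgebra $A$ becomes a dual quasi-bialgebra
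$A^{\zeta}$ with the same unit and with
\begin{equation}\label{eq:twist}
\begin{aligned}
m^{\zeta}&=\zeta*m*\zeta^{-1},\\
\omega&=(\ep\ot\zeta)*\zeta(A\ot m)*\zeta^{-1}(m\ot A)*(\zeta^{-1}\ot\ep).
\end{aligned}
\end{equation}

A \emph{dual quasi-bialgebra $(Q,m_Q,u_Q,\alpha)$ in $\YD$} is defined by the same
axioms, with all structure maps in $\YD$ and with convolution taken on the
braided coalgebras $Q^{\ot n}$ \cite[Definition 5.2]{ABM2}. It is
\emph{connected} if its coradical is $K1$. Its \emph{bosonization} is the
coalgebra $Q\#H$ with unit $1\#1$ and with
\begin{gather}
(x\#h)(y\#k)=m_Q(x\ot h_1y)\#h_2k,\label{eq:bosm}\\
\omega(x\#h\ot y\#k\ot z\#l)=\alpha(x\ot h_1y\ot h_2kz)\,\ep(l).\label{eq:bosw}
\end{gather}
We do not assume that these formulas define a dual quasi-bialgebra. For our $Q$,
this will be a consequence of the proof.

\subsection{Bimodule coalgebras}\label{sub:bimod}

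An \emph{$H$-bimodule coalgebra} is a coalgebra $C$ with an $H$-bimodule
structure for which $h\ot c\ot k\mapsto hck$ is a coalgebra map. If $D$ is
another one, then the two actions $C\ot H\ot D\to C\ot D$ are coalgebra maps. The
image of their difference is therefore a coideal, and $C\ot_HD$ is again an
$H$-bimodule coalgebra. Put $C^{[n]}=C\ot_H\cdots\ot_HC$, with $n$ factors.

\begin{definition}
A map from $C^{\ot n}$ to an $H$-bimodule $N$ is \emph{admissible} if it factors
through an $H$-bimodule map $C^{[n]}\to N$. Here $K$ is a bimodule via $\ep$.
\end{definition}

Since $C^{[n]}$ is a bimodule coalgebra, the convolution product of two
admissible maps, one of them scalar valued, is admissible. If $m:C\ot C\to C$ and
$F$ are admissible, then so is $F(C^{\ot i}\ot m\ot C^{\ot j})$. When $F$ is
scalar valued, so are $\ep\ot F$ and $F\ot\ep$.

\subsection{The form attached to an integral}

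Let $\lambda\in H^{*}$ be an ad-invariant integral. All we use of this notion is
that, for $h,x\in H$,
\[
\lambda(1)=1,\qquad h_1\lambda(h_2)=\lambda(h)1,\qquad
\lambda(h_1xS(h_2))=\ep(h)\lambda(x).
\]
Put $\langle x,y\rangle=\lambda(xS(y))$. For $x,y,h,k\in H$ we have
\begin{gather}
\langle x_1,x_2\rangle=\ep(x),\label{eq:f1}\\
x_1\langle x_2,y\rangle=\langle x,y_1\rangle y_2,\label{eq:f2}\\
\langle h_1xk_1,h_2yk_2\rangle=\ep(h)\ep(k)\langle x,y\rangle.\label{eq:f3}
\end{gather}
Indeed, \eqref{eq:f1} follows from $\lambda(1)=1$. The integral property gives
\[
\lambda(xS(y_1))y_2=x_1S(y_2)\lambda(x_2S(y_1))y_3=x_1\lambda(x_2S(y)),
\]
which is \eqref{eq:f2}. The left side of \eqref{eq:f3} is
$\ep(k)\lambda(h_1xS(y)S(h_2))$, to which ad-invariance applies.

\section{A bilinear coalgebra projection}\label{sec:proj}

In this section and the next, $A$ is a bialgebra whose coradical $H$ is a
subbialgebra with antipode, and $\lambda$ is an ad-invariant integral on $H$.
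Multiplication makes $A$ an $H$-bimodule coalgebra.

\begin{proposition}\label{pro:proj}
If there is an $H$-bimodule map $p:A\to H$ with $p|_H=H$, then there is an
$H$-bilinear coalgebra map $\pi:A\to H$ with $\pi|_H=H$.
\end{proposition}

\begin{proof}
Give $M=A\ot H$ the left $A$-coaction $\Delta\ot H$, the right $H$-coaction
$A\ot\Delta$ and the diagonal $H$-bimodule structure. The operator
\[
T:M\to M,\qquad T(a\ot x)=a_1\langle p(a_2),x_1\rangle\ot x_2,
\]
commutes with both coactions and, by \eqref{eq:f3}, with both actions. For
$h,x\in H$, equations \eqref{eq:f2} and \eqref{eq:f1} give
\[
T(h\ot x)=\langle h,x_1\rangle\Delta(x_2),\qquad T\Delta(h)=\Delta(h).
\]
So $T$ restricts to a projection of $H\ot H$ onto $\Delta(H)$.

The operator $T$ is locally finite, since it preserves $D\ot E$ for all finite
dimensional subcoalgebras $D\subseteq A$ and $E\subseteq H$. Fitting's lemma then
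gives $M=P\oplus P'$, where $P=\bigcup_n\ker(T-1)^n$ and $P'$ is the union of the
$\ker f(T)$ over all polynomials $f$ with $f(1)\neq0$. Both summands are stable
under the actions and the coactions. By (C1), the left $A$-comodule $P$ is
injective and has socle $P\cap(H\ot H)=\Delta(H)$.

The map $\phi=(A\ot\ep)|_P:P\to A$ is left $A$-colinear and $H$-bilinear, and it
sends the socle $\Delta(H)$ bijectively onto the socle $H$ of $A$. Its kernel has
zero socle, so it is zero. Its image is then an injective subcomodule, hence a
direct summand of $A$. This summand contains the socle, so it is all of $A$.

Put $\pi=(\ep\ot H)\phi^{-1}$. This map is $H$-bilinear, and it satisfies
$\pi|_H=H$ and $\ep\pi=\ep$. Since $\phi^{-1}$ is left colinear,
$\phi^{-1}(a)=a_1\ot\pi(a_2)$. As $P$ is a right $H$-subcomodule, both
\[
a_1\ot\Delta\pi(a_2)\qquad\text{and}\qquad a_1\ot\pi(a_2)\ot\pi(a_3)
\]
lie in $P\ot H$. The injective map $\phi\ot H$ sends each of them to
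$a_1\ot\pi(a_2)$, so they are equal. Applying $\ep$ to the first factor gives
$\Delta\pi=(\pi\ot\pi)\Delta$.
\end{proof}

\section{The gauge transformation \texorpdfstring{$\zeta$}{zeta}}\label{sec:gauge}

\begin{proposition}\label{pro:gauge}
Let $\pi:A\to H$ be an $H$-bilinear coalgebra map with $\pi|_H=H$. There is a
gauge transformation $\zeta$ on $A$ such that $\pi m^{\zeta}=m_H(\pi\ot\pi)$ and
such that the maps $m^{\zeta}$, $\omega$, $\omega^{-1}$ of $A^{\zeta}$ are
admissible.
\end{proposition}

\begin{proof}
Both $f=\pi m$ and $g=m_H(\pi\ot\pi)$ are admissible coalgebra maps
$A\ot A\to H$. Define
\[
\gamma(z)=\langle f(z_1),g(z_2)\rangle,\qquad z\in A\ot A.
\]
By \eqref{eq:f3}, $\gamma$ is admissible. By \eqref{eq:f2},
\begin{equation}\label{eq:conj}
f*\gamma=\gamma*g.
\end{equation}
Since $\pi$ is bilinear, $f$ and $g$ agree on the subcoalgebra $A\ot H+H\ot A$,
and so $\gamma=\ep$ there by \eqref{eq:f1}. By (C2) and (C3), $\gamma$ has the
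inverse $\zeta=\sum_{n\geq0}(\ep-\gamma)^{*n}$. This formula shows that $\zeta$ is
admissible and agrees with $\ep$ on $A\ot H+H\ot A$. In particular, $\zeta$ is a
gauge transformation.

Now \eqref{eq:conj} gives $\pi m^{\zeta}=\zeta*f*\gamma=g$. Finally, $m^{\zeta}$,
$\omega$ and $\omega^{-1}$ are obtained from $m$, $\zeta$ and $\gamma$ by the
operations of Subsection \ref{sub:bimod}, as \eqref{eq:twist} shows. Hence they
are admissible.
\end{proof}

\section{The dual quasi-bialgebra \texorpdfstring{$Q$}{Q}}\label{sec:Q}

In this section $H$ may be any Hopf algebra.

\subsection{Coalgebras over \texorpdfstring{$H$}{H}}

A \emph{coalgebra over $H$} is an $H$-bimodule coalgebra $C$ with an $H$-bilinear
coalgebra map $\pi:C\to H$. A morphism of such objects is a bilinear coalgebra
map that commutes with $\pi$. If $C$ and $D$ are coalgebras over $H$, then so is
$C\ot_HD$, with $\pi(c\ot d)=\pi(c)\pi(d)$. We write
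$\ov C=C/CH^{+}=C\ot_HK$ and denote the class of $c$ by $\ov c$.

\begin{lemma}\label{lem:quotient}
For a coalgebra $C$ over $H$, the quotient $\ov C$ is a coalgebra in $\YD$ with
\begin{equation}\label{eq:rho}
h\ov c=\ov{hc},\qquad \rho(\ov c)=\pi(c_1)S\pi(c_3)\ot\ov{c_2},
\end{equation}
and this construction is functorial in $C$. The map
\[
\theta:C\to\ov C\#H,\qquad\theta(c)=\ov{c_1}\#\pi(c_2),
\]
is a right $H$-linear isomorphism of coalgebras.
\end{lemma}

\begin{proof}
Since $CH^{+}$ is a coideal and a left submodule, $\ov C$ is a left $H$-module
coalgebra. Replacing $c$ by $hck$ in the formula for $\rho$ yields
\[
\ep(k)\,h_1\pi(c_1)S\pi(c_3)S(h_3)\ot h_2\ov{c_2}.
\]
So $\rho$ is well defined and satisfies the Yetter--Drinfeld condition. It is a
coaction because $\pi$ is a coalgebra map and $S$ is an anti-coalgebra map. The
counit is colinear because $\pi(c_1)S\pi(c_2)=\ep(c)1$, and the comultiplication
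is colinear because
\[
\pi(c_1)S\pi(c_3)\pi(c_4)S\pi(c_6)\ot\ov{c_2}\ot\ov{c_5}
=\pi(c_1)S\pi(c_4)\ot\ov{c_2}\ot\ov{c_3}.
\]
Functoriality is clear from \eqref{eq:rho}, which also gives
\begin{equation}\label{eq:key}
(\ov{c_1})_{-1}\pi(c_2)\ot(\ov{c_1})_0=\pi(c_1)\ot\ov{c_2}.
\end{equation}

The map $\theta$ is right $H$-linear and counital. The assignment
$\ov c\#h\mapsto c_1S\pi(c_2)h$ is well defined and inverse to $\theta$. By
\eqref{eq:key},
\[
\Delta\theta(c)=\ov{c_1}\#(\ov{c_2})_{-1}\pi(c_3)\ot(\ov{c_2})_0\#\pi(c_4)
=\theta(c_1)\ot\theta(c_2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tensor}
For coalgebras $C,D$ over $H$, the map
\[
\kappa:\ov{C\ot_HD}\to\ov C\ot\ov D,\qquad
\kappa(\ov{c\ot d})=\ov{c_1}\ot\pi(c_2)\ov d,
\]
is an isomorphism of coalgebras in $\YD$.
\end{lemma}

\begin{proof}
The map $\kappa$ is the bijection
$C\ot_H\ov D\cong(\ov C\ot H)\ot_H\ov D\cong\ov C\ot\ov D$ induced by $\theta$. It
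is left $H$-linear and counital. Using \eqref{eq:key} once in each of the
following computations, we find
\begin{align*}
\Delta\kappa(\ov{c\ot d})
&=\ov{c_1}\ot(\ov{c_2})_{-1}\pi(c_3)\ov{d_1}\ot(\ov{c_2})_0\ot\pi(c_4)\ov{d_2}\\
&=\ov{c_1}\ot\pi(c_2)\ov{d_1}\ot\ov{c_3}\ot\pi(c_4)\ov{d_2},\\[1mm]
\rho\kappa(\ov{c\ot d})
&=(\ov{c_1})_{-1}\pi(c_2)\,(\ov d)_{-1}\,S\pi(c_4)\ot(\ov{c_1})_0\ot\pi(c_3)(\ov d)_0\\
&=\pi(c_1)\pi(d_1)S\bigl(\pi(c_4)\pi(d_3)\bigr)\ot\ov{c_2}\ot\pi(c_3)\ov{d_2}.
\end{align*}
These are $(\kappa\ot\kappa)\Delta(\ov{c\ot d})$ and
$(H\ot\kappa)\rho(\ov{c\ot d})$, respectively.
\end{proof}

\subsection{Recognizing a bosonization}

\begin{proposition}\label{pro:recognition}
Let $(B,m,u,\omega)$ be a dual quasi-bialgebra whose underlying coalgebra is a
coalgebra over $H$. Assume that
\begin{itemize}
\item[(i)] $m$, $\omega$ and $\omega^{-1}$ are admissible, and $h1_B=1_Bh$ for
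all $h\in H$;
\item[(ii)] $\pi m=m_H(\pi\ot\pi)$ and $\pi(1_B)=1_H$.
\end{itemize}
Then $Q=\ov B$ is a dual quasi-bialgebra in $\YD$, its bosonization is a dual
quasi-bialgebra, and $\theta:B\to Q\#H$ is an isomorphism of dual
quasi-bialgebras.
\end{proposition}

\begin{proof}
Define $q_n:B^{\ot n}\to Q^{\ot n}$ by
\[
q_1(a)=\ov a,\qquad q_{n+1}(a\ot z)=\ov{a_1}\ot\pi(a_2)q_n(z).
\]
By Lemma \ref{lem:tensor} and induction, $q_n$ induces an isomorphism
$\ov{B^{[n]}}\cong Q^{\ot n}$ of coalgebras in $\YD$. In particular, $q_n$ is a
coalgebra map. Identify $B$ with $Q\#H$ via $\theta$, and $Q$ with the subspace
$Q\#1$. Then
\begin{equation}\label{eq:qn}
q_1(x\#h)=\ep(h)x,\qquad q_{n+1}(x\#h\ot z)=x\ot hq_n(z),
\end{equation}
so $q_n$ is the identity on $Q^{\ot n}$.

\smallskip
\emph{Unit and multiplication.} By (i) and (ii), the grouplike element
$1_Q=\ov{1_B}$ is invariant and coinvariant, and $1_B=1_Q\#1$. Moreover $m$
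induces a morphism $B^{[2]}\to B$ of coalgebras over $H$. By functoriality there
is a coalgebra map $m_Q:Q\ot Q\to Q$ in $\YD$ with $m_Qq_2=q_1m$. Since $m$ is a
coalgebra map and $\pi$ is multiplicative,
\[
\theta m(a\ot b)=q_1m(a_1\ot b_1)\#\pi(a_2)\pi(b_2)
=m_Q\bigl(\ov{a_1}\ot\pi(a_2)\ov{b_1}\bigr)\#\pi(a_3)\pi(b_2).
\]
Thus $m$ is the multiplication \eqref{eq:bosm}, and $m_Q$ is its restriction to
$Q\ot Q$.

\smallskip
\emph{Reassociator.} Being admissible, $\omega^{\pm1}$ factor through $q_3$.
Hence $\omega=\alpha q_3$, where $\alpha:Q^{\ot3}\to K$ is left $H$-linear and
convolution invertible. By \eqref{eq:qn}, this equation is \eqref{eq:bosw}, and
$\alpha$ is the restriction of $\omega$ to $Q^{\ot3}$.

Let $\Pi(a\ot b\ot c)=\pi(a)\pi(b)\pi(c)$. Applying $\pi$ to \eqref{eq:assoc}
gives $\Pi*\omega=\omega*\Pi$, because $H$ is associative. By \eqref{eq:rho} for
$B^{[3]}$, it follows that for $z\in B^{\ot3}$,
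\[
(H\ot\alpha)\rho\,q_3(z)=\Pi(z_1)\,\omega(z_2)\,S\Pi(z_3)=\omega(z)1_H
=\alpha q_3(z)1_H .
\]
So $\alpha$ is a morphism in $\YD$.

\smallskip
\emph{Axioms.} The unit conditions for $m_Q$ and $\alpha$ are restrictions of
those for $m$ and $\omega$. If a map $F$ on $B^{\ot n}$ factors through $q_n$,
then $F=F'q_n$, where $F'$ is the restriction of $F$ to $Q^{\ot n}$. Let $F$ and
$G$ be two such maps, one of them scalar valued. Since $q_n$ is a coalgebra map,
\begin{equation}\label{eq:restrict}
(F*G)'=F'*G',
\end{equation}
where the convolution on the right is the braided one.

The five factors in \eqref{eq:pentagon} are admissible and scalar valued, so they
factor through $q_4$. Their restrictions are the five corresponding expressions in
$m_Q$ and $\alpha$. By \eqref{eq:restrict}, the identity \eqref{eq:pentagon} for
$B$ restricts to \eqref{eq:pentagon} for $Q$. Likewise $q_1m(B\ot m)$ and
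$q_1m(m\ot B)$ factor through $q_3$ and restrict to $m_Q(Q\ot m_Q)$ and
$m_Q(m_Q\ot Q)$. So \eqref{eq:assoc} for $B$, composed with $q_1$, restricts to
\eqref{eq:assoc} for $Q$.

Thus $Q$ is a dual quasi-bialgebra in $\YD$. The coalgebra isomorphism $\theta$
carries the unit, multiplication and reassociator of $B$ to those of $Q\#H$, which
proves the remaining claims.
\end{proof}

\section{The main theorem}\label{sec:main}

We first state what the argument gives over an arbitrary field. This includes
\cite[Theorem 6.1]{ABM2}, where a bilinear coalgebra projection is part of the
hypothesis.

\begin{theorem}\label{thm:general}
Let $A$ be a bialgebra whose coradical $H$ is a subbialgebra with antipode.
Suppose that $H$ has an ad-invariant integral and is a direct summand of the
$H$-bimodule $A$. Then $Q=A/AH^{+}$ has the structure of a connected dual
quasi-bialgebra in $\YD$ such that $A^{\zeta}\cong Q\#H$ as dual
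quasi-bialgebras, for some gauge transformation $\zeta$.
\end{theorem}

\begin{proof}
Take $\pi$ from Proposition \ref{pro:proj} and $\zeta$ from Proposition
\ref{pro:gauge}. Then $B=A^{\zeta}$, with the $H$-bimodule structure of $A$,
satisfies the hypotheses of Proposition \ref{pro:recognition}. By (C4), the
coradical of $Q$ lies in the image of $H$, which is $K1_Q$. So $Q$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
A finite dimensional cosemisimple Hopf algebra in characteristic zero is
semisimple \cite{LR}. The normalized integral on a semisimple and cosemisimple
Hopf algebra is ad-invariant (\cite[Proposition 1.12]{SvO} or
\cite[Theorem 2.27]{AMS}). Since $K$ is perfect, $H\ot H^{\mathrm{op}}$ is
semisimple, so $H$ is a direct summand of the $H$-bimodule $A$. Now apply Theorem
\ref{thm:general}.
\end{proof}

\begin{remark}\label{rem:compare}
For a given $\pi$, the two proofs produce the same twist. The subspace
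$\theta^{-1}(Q\#1)$ is $R=\{r\in A\mid r_1\ot\pi(r_2)=r\ot1\}$. For $r,s\in R$ the
formula for $\gamma$ reduces to
$\gamma(r\ot s)=\lambda\pi(rs)=\lambda\xi(r\ot s)$. An admissible map is determined
by its values on $R\ot R$, so $\zeta$ is the extension $v_A$ of
$(\lambda\xi)^{-1}$ used in \cite{ABM2}.
\end{remark}

\end{document}
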